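# The moduli space properads are not Koszul: a disproof of Vallette's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallette conjectured in 2012 that the all-genus properads formed by $H_\bullet(\overline{\mathcal M}_{g,N})$ and $H_\bullet(\mathcal M_{g,N})$ are Koszul and Koszul dual. We show that neither is Koszul, for any quadratic presentation, and that they are not dual. The main tool is Khoroshkin's filtration of a properadic bar complex by reachable vertices, applied to a free resolution of a modular operad.

## 1. Introduction

The spaces $\overline{\mathcal H}(g,N)=H_\bullet(\overline{\mathcal M}_{g,N})$ form a modular operad. The spaces $\mathcal G(g,N)=H_\bullet(\mathcal M_{g,N})$ form a twisted modular operad, the gravity operad, whose compositions are dual to residues [GK]. Dividing the legs into $m$ inputs and $n$ outputs turns a modular operad $\mathcal O$ into a properad $P\mathcal O$.

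The second open question in Vallette's survey [V2] reads:

> We conjecture that the two full genera properads associated to the modular operads $H_\bullet(\overline{\mathcal M}_{g,n+1})$ and $H_\bullet(\mathcal M_{g,n+1})$ are Koszul dual properads and Koszul properads.

The statement does not specify the allowed biarities, so we treat all three conventions:

$$\text{(I) } m,n\ge1,\qquad \text{(II) } m\ge0,\ n\ge1,\qquad \text{(III) } m,n\ge0 .$$

The mirror image of (II) follows by reversing arrows.

### Previous results

* Getzler [G] proved that the genus-zero *operads* are Koszul and Koszul dual. Getzler and Kapranov [GK] related the two modular operads through the Feynman transform.
* Campos, Merkulov and Willwacher [CMW] answered Vallette's first question by proving that the Frobenius properad is Koszul. This is the degree-zero part of $P\overline{\mathcal H}$ in convention (I), in all genera.
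* Khoroshkin [Kh] gave a sufficient condition for Koszulness of properadic envelopes of dioperads. It concerns bar complexes in which all compositions of positive genus vanish.
* Several properads of associative type are known not to be Koszul [MV, M].

I know of no earlier result deciding the Koszulness of either properad in the conjecture. Non-Koszulness of a modular operad does not imply that of its properad. For example, the Feynman transform of $H_0(\overline{\mathcal M})$ has homology in two degrees in genus two [Ch], yet its properad is Koszul by [CMW].

### New results

**Theorem A.** *Over a field of characteristic zero, in each of the conventions (I)–(III):*

1. *$P\overline{\mathcal H}$ has no Koszul quadratic presentation. The obstruction lies in genus one and even degree, and it also applies to the tautological subproperad.*
2. *$P\mathcal G$ has no Koszul quadratic presentation. The obstruction lies in genus two, with three inputs and one output.*
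3. *The two genus-graded properads are not Koszul dual.*

Part 3 is elementary, and the substance is in parts 1 and 2. We also compute the one-output part of the actual dual.

**Theorem B.** *In convention (I), let $S_{g,N}\subset\overline{\mathcal M}_{g,N}$ be the open substack of curves whose marked points all lie on one irreducible component. In convention (II), let it be the substack of irreducible curves. For $m\ge1$ and $(g,m+1)$ stable, the bar homology with $k$ vertices and internal degree $j$ satisfies*

$$H_kBP\overline{\mathcal H}(g;m,1)_j^{\,*}\;\cong\;\mathrm{gr}^W_jH_c^{\,j+k-1}(S_{g,m+1}).$$

Section 6 treats a natural repair of the conjecture, obtained by adjoining a copairing. It restores the duality additively, but Koszulness still fails.

### Method

The key idea of [Kh] is to filter directed graphs by the subgraph reachable from a chosen input. Edges entering that subgraph become frozen, and the complex factors as a tensor product.

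We apply this filtration after replacing $\mathcal O$ by a free resolution. It then works in the presence of all higher-genus compositions, and it can detect nonzero classes. This lets us transport classes from the cohomology of $\mathcal M_{g,N}$ into properadic bar homology.

## 2. Preliminaries

We work over $\mathbb C$. The obstruction in Lemma 1 is defined over $\mathbb Q$ and is unaffected by field extension.

### Modular operads

For a connected stable graph $G$, write $\mathcal O(G)=\bigotimes_v\mathcal O(g_v,N_v)$. The graph without edges is the *corolla*. For a finite set $X$, let $\det X$ be the top exterior power of $\mathbb C^X$, placed in degree $|X|$.

A modular operad of parity $\epsilon\in\{0,1\}$ has compositions

$$(\det E(G))^{\epsilon}\otimes\mathcal O(G)\to\mathcal O(g,N).$$

The operad $\overline{\mathcal H}$ is even. The operad $\mathcal G$, identified with $H_c^\bullet(\mathcal M)$ by Poincaré duality, is odd.

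Let $C\mathcal O$ be the modular bar construction, the linear dual of the Feynman transform. It is spanned by oriented stable graphs decorated by $\mathcal O$, and its differential contracts one edge. We write $H_eC\mathcal O$ for its homology at graphs with $e$ edges. Let $\Omega$ be the modular cobar construction.

We use the following published facts.

**(F1)** The natural maps $\Omega C\mathcal O\to\mathcal O$ and $\mathcal C\to C\Omega\mathcal C$ are quasi-isomorphisms [GK, Theorem 5.4].

**(F2)** Say that a class of even internal degree $j$ has *codimension* $c=3g-3+N-j/2$. The codimension-$c$ part of $H_eC\overline{\mathcal H}(g,N)$ is $\mathrm{gr}^W_{2c}H^{2c-e}(\mathcal M_{g,N})$ [D, GK].

**(F3)** Classes of closed strata span $H_\bullet(\overline{\mathcal M}_{0,N})$ [Ke] and the even part of $H_\bullet(\overline{\mathcal M}_{1,N})$ [P]. The group $H^i(\mathcal M_{0,N})$ is pure of weight $2i$ [G].

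**(F4)** Let $\Delta_{g,N}$ be the tropical moduli space. For $g\le1$, and for $g=2$ with $N\le3$, its reduced rational homology is concentrated in top degree. That homology vanishes for $\Delta_{1,1}$ and $\Delta_{2,1}$. The six-dimensional space $\Delta_{2,4}$ has exactly one class below top degree, in degree five [CGP; Ch, Theorem 1.4].

### Properads

For input and output sets $I,J$ of allowed sizes, put

$$P\mathcal O(g;I,J)=(\det J)^\epsilon\otimes\mathcal O(g,I\sqcup J).$$

Sum over the stable genera and adjoin an identity. Every edge of a directed graph is an output of exactly one vertex, so the modular compositions define a properad.

For our two properads the augmentation is unique. Indeed, in biarity $(1,1)$ the stable part is spanned by elements of nonzero degree and, for $\overline{\mathcal H}$, by powers of the composite of coproduct and product.

The bar complex $BP$ of an augmented properad is spanned by connected directed acyclic graphs $\Gamma$, decorated by the augmentation ideal and oriented by $\det V(\Gamma)$. Its differential merges two adjacent vertices, along all edges between them, whenever the result is acyclic. We write $H_kBP$ for the homology at graphs with $k$ vertices.

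Let $\operatorname{Ind}P=H_1BP$ be the space of indecomposables. Projecting every decoration to $\operatorname{Ind}P$ kills boundaries, so it defines a map

$$\rho:H_kBP\longrightarrow\{\text{graphs with $k$ vertices decorated by }\operatorname{Ind}P\}.$$

**Lemma 1.** *If $P$ has a Koszul quadratic presentation, then $\rho$ is injective for $P$ and for every retract of $P$.*

*Proof.* The generators of a quadratic presentation map isomorphically to $\operatorname{Ind}P$. Koszulness says that $H_kBP$ is the space of cycles among graphs decorated by $k$ generators [V1]. Then $\rho$ is the inclusion of that space. Injectivity passes to retracts by naturality. ∎

**Lemma 2.** *A modular composite along a stable graph whose legs are not all at one vertex is decomposable in $P\mathcal O$.*

*Proof.* Choose legs $a,b$ at different vertices. If both inputs and outputs occur, we can choose $a$ to be an input and $b$ an output.

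Cut a spanning tree at an edge between $a$ and $b$. This divides the vertices into two connected sets. Direct all edges between them from the side of $a$ to the side of $b$. Both sides have allowed biarities. ∎

## 3. Reachability

Let $G$ be a stable graph whose legs are divided into inputs and outputs. A *directed contraction* of $G$ consists of:

* a partition of $V(G)$ into connected blocks;
* an acyclic orientation of the graph obtained by contracting all edges inside blocks.

It is *admissible* if every block has an allowed biarity. Let $K(G)$ be the complex spanned by the admissible directed contractions. It is graded by the number of blocks, with the orientations and merging differential of the bar complex.

A directed contraction determines a relatively open cone in $\mathbb R^{V(G)}$. The cone consists of the functions that are constant on blocks and strictly decrease along directed edges. These cones partition $\mathbb R^{V(G)}$.

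The facets of a cone correspond to the allowed merges. The bar sign $u\wedge v\wedge\omega\mapsto w\wedge\omega$, for merging $u\to v$ into $w$, is the boundary orientation with inward normal first. Thus $K(G)$ computes the Borel–Moore homology of the union of the admissible cones.

**Lemma 3.** *Suppose $G$ has exactly one output.*

* *In (I), $HK(G)$ is one-dimensional, in degree $1$, if all legs are at one vertex. Otherwise it vanishes.*
* *In (II), $HK(G)$ is one-dimensional, in degree $1$, if $G$ has one vertex. Otherwise it vanishes.*
* *In (III), $HK(G)$ is one-dimensional, in degree $|V(G)|$.*

*Proof.* In (III) every cone is admissible, which proves the claim.

For the other cases, let $o$ be the vertex carrying the output. Let $A$ be the set of vertices carrying inputs in (I), and let $A=V(G)$ in (II). Admissibility means that every block is reachable from a block meeting $A$, and that every block reaches the block of $o$.

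If $A=\{o\}$, acyclicity forces a single block. It remains to prove that $K(G)$ is acyclic when there is a vertex $u\in A\setminus\{o\}$.

*Step 1: the reachability filtration.* Let $R$ be the union of the blocks reachable from the block of $u$. It contains $o$, and every edge between $R$ and its complement points into $R$. A merge inside $R$ or inside its complement preserves $R$. A merge across enlarges $R$.

Filter by $|R|$, so that the edges entering $R$ are frozen. Every block of $R$ is reachable from $u$ and reaches $o$. Hence the admissibility conditions on the complement do not depend on the directed contraction of $R$. No directed path leaves either part and returns to it, so the allowed merges in the two parts are also independent.

Each summand of the associated graded complex is therefore a tensor product, one factor of which is $K_{u,o}(R)$. This is the complex of directed contractions of the connected induced graph on $R$ in which every block is reachable from $u$ and reaches $o$.

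*Step 2: $K_{u,o}(R)$ is acyclic.* In any such contraction with at least two blocks, $u$ and $o$ lie in different blocks. Normalize the functions by $h(u)=1$ and $h(o)=0$.

Up to a shift, $K_{u,o}(R)$ is then the augmented cellular complex of a polyhedron $Z$ in the cube

$$\square=\{h\in[0,1]^R: h(u)=1,\ h(o)=0\}.$$

The polyhedron $Z$ consists of the functions for which $\{h\le t\}$ and $\{h\ge t\}$ induce connected subgraphs for all $t\in[0,1]$.

Define continuous self-maps of $\square$ by

$$(\phi h)(v)=\min_{\gamma:v\leadsto o}\ \max_{x\in\gamma}h(x),\qquad
(\psi h)(v)=\max_{\gamma:v\leadsto u}\ \min_{x\in\gamma}h(x),$$

where $\gamma$ runs over undirected paths in $R$.

The set $\{\phi h\le t\}$ is the component of $o$ in $\{h\le t\}$. Likewise, $\{\psi h\ge t\}$ is the component of $u$ in $\{h\ge t\}$. So both maps fix $Z$ pointwise.

Moreover, $\psi$ preserves connectedness of sublevel sets. For $t<1$, the set $\{\psi h\le t\}$ is the union of $\{h\le t\}$ with the components of $\{h>t\}$ that miss $u$. Each of those components is adjacent to $\{h\le t\}$.

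Thus $\psi\phi$ retracts $\square$ onto $Z$, and $Z$ is nonempty and contractible. ∎

Step 2 is an instance of the classical contractibility of the bounded complex of an affine hyperplane arrangement.

**Proposition 4.** *Let $\mathcal O$ be an even or odd modular operad with zero differential. Fix a stable pair $(g,N)$ with $N\ge2$. There is an exact sequence*

$$H_{e+1}BP\mathcal O(g;N-1,1)\longrightarrow H_eC\mathcal O(g,N)\longrightarrow H_e(B'),$$

*where $H_k(B')$ has a filtration whose associated graded is a subquotient of*

$$\bigoplus_{G\ne\mathrm{corolla}}\ \ \bigoplus_{\kappa+\sum e_v=k}H_\kappa K(G)\otimes\bigotimes_vH_{e_v}C\mathcal O(g_v,N_v).\tag{1}$$

*Here $G$ runs over stable graphs of type $(g,N)$. For even $\mathcal O$, all maps preserve internal degree.*

*Proof.* Let $\mathcal R=\Omega C\mathcal O$. Its elements are stable graphs with a decorated graph inside each vertex, so they have *outer* and *inner* edges. The differential either contracts an inner edge or makes it outer.

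By (F1), and by filtering by the number of vertices, $BP\mathcal R\to BP\mathcal O$ is a quasi-isomorphism.

An element of $BP\mathcal R$ is a directed graph whose vertices contain outer graphs. Assembling these gives one stable graph $G$ together with an admissible directed contraction. Therefore, as graded spaces,

$$BP\mathcal R(g;N-1,1)=\bigoplus_G\bigl(K(G)\otimes(\det E(G))^\epsilon\otimes C\mathcal O(G)\bigr)_{\operatorname{Aut}G},$$

up to the fixed line $(\det J)^\epsilon$.

Grade this space by the number of blocks plus the number of inner edges. The differential lowers this degree by one, and the map to $BP\mathcal O$ carries it to the number of vertices.

The differential has three parts: that of $K(G)$, that of $C\mathcal O(G)$, and a part that adds an edge to $G$. Hence the terms with $G$ not a corolla form a subcomplex $B'$. The quotient is $C\mathcal O(g,N)$ shifted by one, which gives the exact sequence.

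Finally, filter $B'$ by $|E(G)|$. This filtration is finite, and the theorems of Künneth and Maschke give (1). ∎

*Proof of Theorem B.* For each directed graph $\Gamma$ in the bar complex, consider the finite gluing map

$$\xi_\Gamma:\Bigl[\prod_v\overline{\mathcal M}_{g_v,N_v}\big/\operatorname{Aut}\Gamma\Bigr]\to\overline{\mathcal M}_{g,m+1}.$$

The sheaves $\mathcal K^k=\bigoplus_{|V(\Gamma)|=k}\xi_{\Gamma*}\det V(\Gamma)$ form a complex under restriction, and $\mathcal K^1$ is the constant sheaf. The stalk at a curve with dual graph $G$ is $K(G)^*$.

By Lemma 3, the complex $\mathcal K^1\to\mathcal K^2\to\cdots$ resolves the extension by zero of the constant sheaf on $S_{g,m+1}$. We obtain a spectral sequence

$$E_1^{k,j}=H^j(\mathcal K^k)\Longrightarrow H_c^{j+k-1}(S_{g,m+1}).$$

Its first page is the dual bar complex. The source of each $\xi_\Gamma$ is smooth and proper, so $E_1^{k,j}$ is pure of weight $j$. By Deligne's weight argument [D], the sequence degenerates at $E_2$ and induces the weight filtration. ∎

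Combined with [CMW], this shows that in convention (I) the group $W_0H_c^i(S_{g,N})$ vanishes unless $i=2g-3+N$, for all $N\ge2$.

## 4. The Deligne–Mumford properad

In this section all classes have even internal degree. Define the *defect* of a class of codimension $c$ to be

* $c-e$ if it lies in $H_eC\overline{\mathcal H}$;
* $c+1-k$ if it has degree $k$ in a properadic bar complex or in $B'$.

The map $\rho$ and the first map of Proposition 4 preserve defect. The second map of Proposition 4 raises it by one.

By (F2), a class in $\mathrm{gr}^W_{2c}H^i(\mathcal M_{g,N})$ has defect $i-c$. All such classes have defect zero when $g=0$, by (F3), and when $(g,N)=(1,1)$, because $H^\bullet(\mathcal M_{1,1})=\mathbb C$. In genus one, however, the defect is unbounded.

**Lemma 5.** *For every $\delta\ge2$ and all sufficiently large $N$,*

$$\mathrm{gr}^W_{2(N-\delta)}H^N(\mathcal M_{1,N})\ne0 .$$

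*Proof.* Put $n=N-1$. The fibre of $\pi:\mathcal M_{1,N}\to\mathcal M_{1,1}$ is the configuration space of $n$ points on a once-punctured elliptic curve $X$. Let $\mathbb V$ be the weight-one local system $H^1(X)$.

Let $s(n,b)$ be the number of permutations of $n$ letters with $b$ cycles. For fixed $b\ge1$,

$$s(n,b)\sim (n-1)!\,\frac{(\log n)^{b-1}}{(b-1)!}.\tag{2}$$

The cohomology of the fibre is computed by Totaro's spectral sequence [T], with

$$E_2^{p,q}=H^p(X^{n-q})(-q)^{\oplus s(n,n-q)}.$$

This sequence is compatible with monodromy. It and the Leray sequence of $\pi$ are compatible with mixed Hodge structures [S]. The term $E_2^{p,q}$ is pure of weight $p+2q$, so only $d_2$ can be nonzero. Also, $E_2^{p,q}=0$ when $p+q>n$.

Put $\mathbb H=R^n\pi_*\mathbb C$. Local systems on $\mathcal M_{1,1}$ have no cohomology above degree one, so

$$H^N(\mathcal M_{1,N})=H^1(\mathcal M_{1,1},\mathbb H).$$

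The weight-graded pieces of $\mathbb H$ are

$$\mathbb H_p:=\mathrm{gr}^W_{2n-p}\mathbb H=\operatorname{coker}\Bigl(E_2^{p-2,\,n-p+1}\to\mathbb V^{\otimes p}(p-n)^{\oplus s(n,p)}\Bigr).$$

For fixed $p$, the source has rank $O(s(n,p-1))$.

Take $p=2\delta+2$. The semisimple local system $\mathbb V^{\otimes p}$ contains $\mathrm{Sym}^2\mathbb V(-\delta)$. Hence $\mathbb H_p$ has at least $s(n,p)-O(s(n,p-1))$ summands isomorphic to $\mathrm{Sym}^2\mathbb V(p-n-\delta)$.

By Eichler–Shimura, $H^1(\mathcal M_{1,1},\mathrm{Sym}^2\mathbb V)=\mathbb C(-3)$, spanned by the Eisenstein series of weight four. Each summand therefore contributes to $H^1(\mathbb H_p)$ a class of weight

$$w=2(3+n+\delta-p)=2(N-\delta).$$

The group $H^0(\mathbb H_{p'})$ is pure of weight $2n-p'$. This equals $w$ only for $p'=p-4$, and then the group has dimension $O(s(n,p-4))$.

The number $\dim\mathrm{gr}^W_wH^1-\dim\mathrm{gr}^W_wH^0$ is additive along the weight filtration of $\mathbb H$. Consequently

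$$\dim\mathrm{gr}^W_wH^1(\mathbb H)\ \ge\ s(n,p)-O(s(n,p-1))-O(s(n,p-4)).$$

By (2), the right side is positive for large $n$. ∎

We also need the stable graphs of genus at most one whose legs are all at one vertex. In genus zero there is only the corolla. In genus one there are at most four:

* the corolla;
* a rational vertex with a loop;
* a rational vertex joined to an unmarked genus-one vertex;
* a rational vertex joined to an unmarked rational vertex with a loop.

This follows from $\sum_v(2g_v-2+N_v)=2g-2+N$, in which every summand is positive. The last three graphs have at most two edges, and their vertices have genus zero or type $(1,1)$.

*Proof of Theorem A(1).* We first bound the defect on the target of $\rho$ in genus one.

By (F3) and Lemma 2, the even indecomposables of genus at most one are spanned by the strata just listed. They have codimension zero in genus zero, and codimension at most two in genus one.

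A directed graph $\Gamma$ whose decorations have codimensions $c_v$ has defect

$$|E(\Gamma)|+\sum_vc_v+1-|V(\Gamma)|=b_1(\Gamma)+\sum_vc_v .$$

In total genus one, either $b_1=1$ and all vertices have genus zero, or $b_1=0$ and exactly one vertex has genus one. Since genus-zero classes are even, even total degree forces every decoration to be even. So the target of $\rho$ has defect at most two.

We now produce bar homology of larger defect. Let $D(N)$ be the largest defect of an even class in $HC\overline{\mathcal H}(1,N)$. By Lemma 5, there are infinitely many $N\ge2$ such that $D(N)\ge3$ and $D(N)\ge D(N')$ for all $N'<N$. Fix one, and choose a nonzero class $x$ of defect $D(N)$.

A term of (1) whose vertex classes have defects $\delta_v$ has defect

$$\sum_v\delta_v+|E(G)|+1-\kappa .$$

In conventions (I) and (II), Lemma 3 gives $\kappa=1$ and restricts $G$ to the last three graphs above. The defect is then at most two.

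In convention (III), $\kappa=|V(G)|$, so the defect is $\sum_v\delta_v+b_1(G)$. If $b_1=1$, it equals one. If $b_1=0$, the genus-one vertex has fewer than $N$ flags, so the defect is at most $D(N)$.

In every case $H(B')$ has no even class of defect $D(N)+1$. By Proposition 4, $x$ lifts to a nonzero class of defect $D(N)\ge3$ in $HBP\overline{\mathcal H}(1;N-1,1)$. The map $\rho$ kills this class, so $P\overline{\mathcal H}$ is not Koszul by Lemma 1.

The argument involves only even classes of genus at most one. These are tautological by (F3), so it also applies to the tautological subproperad. ∎

## 5. The gravity properad

The compositions of $\mathcal G=H_c^\bullet(\mathcal M)$ are morphisms of mixed Hodge structures. Deligne's functorial splitting over $\mathbb C$ therefore grades $\mathcal G$ by nonnegative weights. In particular, $W_0\mathcal G$ is a retract of $\mathcal G$.

This weight-zero part is the homology of the odd modular operad $\mathcal T=\Omega H^0(\overline{\mathcal M})$ [GK, CGP, AWZ]. The complex $\mathcal T(g,N)$ is spanned by stable graphs and is, up to a shift, the reduced cellular cochain complex of $\Delta_{g,N}$. Composition is grafting.

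Grade $\mathcal T$ by

$$\sigma(G)=\sum_v(3g_v-3+N_v)=3g-3+N-|E(G)|.$$

This grading is nonnegative and additive under grafting, and the differential lowers it by one. Hence

$$Q:=H_{\sigma=0}(\mathcal T)$$

is a quotient of $\mathcal T$ and a retract of $\mathcal G$. It is spanned by trivalent graphs with genus-zero vertices. By Lemma 1, it suffices to show that $\rho$ is not injective for $PQ$.

Call $(g,N)$ *small* if $g\le1$, or if $g=2$ and $N\le3$.

**Lemma 6.** *For small $(g,N)$, the homology $H_eCQ(g,N)$ is concentrated in $e=3g-3+N$. However, $H_2CQ(2,4)\ne0$.*

*Proof.* Grade $C\mathcal T$ by $\sigma$ plus the number of edges of the bar construction. By (F1), $HC\mathcal T(g,N)$ is one-dimensional. It is represented by the corolla decorated by the corolla, so it lies in degree $3g-3+N$. The surjection $C\mathcal T\to CQ$ respects the grading.

By (F4), $\mathcal T\to Q$ is a quasi-isomorphism in small types. All vertices of a graph of small type are small. Filtering by the number of edges shows that $C\mathcal T\to CQ$ is a quasi-isomorphism in small types, which proves the first claim.

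In type $(2,4)$, every graph other than the corolla has only small vertices. Thus the kernel $L$ of $C\mathcal T(2,4)\to CQ(2,4)$ has the same homology as the kernel of $\mathcal T(2,4)\to Q(2,4)$. By (F4), this homology is one-dimensional, in degree $\sigma=1$.

Since $HC\mathcal T(2,4)$ lies in degree seven, the long exact sequence gives $H_2CQ(2,4)\cong H_1L\ne0$. ∎

*Proof of Theorem A(2).* Apply Proposition 4 to $Q$ with $(g,N)=(2,4)$. By Lemma 6, every term of (1) has degree

$$k=\kappa+\sum_v(3g_v-3+N_v).$$

In conventions (I) and (II), Lemma 3 gives $\kappa=1$ and puts all four legs at one vertex. That vertex has at least five flags, so $k\ge3$. In convention (III),

$$k=|V(G)|+7-|E(G)|=8-b_1(G)\ge6 .$$

Thus $H_2(B')=0$. Proposition 4 and Lemma 6 now give

$$H_3BPQ(2;3,1)\ne0.\tag{3}$$

Next we determine the indecomposables of $PQ$ that have genus at most two and at least one leg. By Lemma 2, they are spanned by trivalent graphs with all legs at one vertex. There are three possibilities.

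* With three legs, the graph is the tripod of type $(0,3)$.
* With two legs, it is the composite of a tripod and an element of $Q(g,1)$.
* With one leg, it is an element of $Q(g,1)$.

By (F4), $Q(1,1)=Q(2,1)=0$. Only tripods remain.

A graph made of three tripods has $2g-2+N=3$, whereas the class (3) has $2g-2+N=6$. The target of $\rho$ therefore vanishes in this component, and $\rho$ is not injective. ∎

## 6. Duality

*Proof of Theorem A(3).* In genus zero and biarity $(2,2)$, the bar complex is $\mathbb C^t\to\mathcal O(0,4)$. Here $t$ counts the admissible directed trees with two vertices. It equals $5$ in (I) and (II), and $6$ in (III). The homology of this complex consists of generators and quadratic relations, so it is also the corresponding component of the quadratic dual.

For $\overline{\mathcal H}$, the map has rank one and the target has dimension two. The homology has dimension $t\ge5$, while $\dim\mathcal G(0,4)=3$.

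For $\mathcal G$, the map has rank two and the target has dimension three. The homology has dimension $t-1\ge4$, while $\dim\overline{\mathcal H}(0,4)=2$. ∎

### Adjoining a copairing

The mismatch above can be repaired. For even $\mathcal O$ in convention (II), adjoin a symmetric element $\eta$ of genus zero and biarity $(0,2)$ that acts as a strand. Plugging one of its outputs into an input turns that input into an output. Plugging in both glues two inputs. Call the resulting properad $P_\eta\mathcal O$.

The following comparison is essentially due to Andersson, Willwacher and Živković [AWZ] for commutative decorations. Oriented Getzler–Kapranov complexes were studied by Kalugin [Ka]. I claim no priority for the comparison and include a short proof. It uses distances with delays, as in Miermont's work on maps [Mi].

**Proposition 7.** *For stable $(g,m+n)$,*

$$H_kBP_\eta\mathcal O(g;m,n)\cong H_{k-n}C\mathcal O(g,m+n).$$

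*Proof.* Repeat the proof of Proposition 4. A basis element of $K(G)$ is now a contraction $G/F$, for any set $F$ of edges, made into a directed acyclic graph without sinks. Each edge is either directed or subdivided by a copy of $\eta$. Each output leg may also carry a copy of $\eta$.

A function $h$ on the vertices that strictly decreases along arrows determines a point $(\ell,t)\in\mathbb R_{\ge0}^{E(G)}\times\mathbb R^n$ as follows.

* Put $\ell=0$ on $F$.
* Put $\ell=h(u)-h(v)$ on an edge $u\to v$.
* Put $\ell=2h(\eta)-h(u)-h(v)$ on a subdivided edge.
* For output $i$, attached to the stable vertex $v_i$, put $t_i=h(v_i)$. If the leg carries $\eta$, put $t_i=2h(\eta)-h(v_i)$ instead.

We have $|h(u)-h(v)|\le\ell$ on every edge and $h(v_i)\le t_i$ on every output. Equality holds exactly where there is no $\eta$. Following a directed path from a stable vertex $v$ to an output shows that

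$$h(v)=\min_i\bigl(t_i+\operatorname{dist}_\ell(v,v_i)\bigr).$$

Conversely, this formula reconstructs a unique basis element and function $h$ from any $(\ell,t)$.

The linear formulas for $(\ell,t)$ are compatible with merging vertices. So $K(G)$ is the Borel–Moore complex of a subdivision of $\mathbb R_{\ge0}^{E(G)}\times\mathbb R^n$. It is acyclic unless $G$ is the corolla, in which case it has one class in degree $n$. ∎

Thus the stable part of the bar homology of $P_\eta\overline{\mathcal H}$ is, up to regrading, the cohomology of the open moduli spaces. Even this version of the conjecture is false.

**Corollary 8.** *$P_\eta\overline{\mathcal H}$ is not Koszul.*

*Proof.* By Proposition 7 and (F3), its even indecomposables of genus at most one are $\eta$ and the fundamental classes with one output.

Consider a graph made of $k$ such elements, with one output. Each copy of $\eta$, and each stable vertex except the last, accounts for exactly one edge of the underlying stable graph. The codimension is therefore $k-1$, and the defect is zero.

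Lemma 5 and Proposition 7 give even bar homology of positive defect in genus one with one output. So $\rho$ is not injective, and Lemma 1 applies. ∎
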